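\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
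\numberwithin{equation}{section}

\title[Projective embedding with arbitrary stable limit]{Projective embedding of degenerating families of K\"ahler--Einstein manifolds with arbitrary stable limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bergman embeddings of any one-parameter stable degeneration of K\"ahler--Einstein manifolds of negative curvature converge, for suitable orthonormal bases and without passing to a subsequence. The limit is an explicit weighted degeneration of the central fiber along its log canonical centers. Convergence was previously known along subsequences, for central fibers with simple normal crossings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact complex manifold $X$ with ample canonical bundle has a unique K\"ahler metric $\omega$ with $\Ric(\omega)=-\omega$. This metric makes $H^0(X,kK_X)$ a Hilbert space, the Bergman space. If $kK_X$ is very ample, an orthonormal basis gives a Bergman embedding, which is canonical up to a unitary transformation. The sum of the squared pointwise norms of the basis is the Bergman kernel. Donaldson and Sun \cite{DS} described the limits of such embeddings for non-collapsing sequences. In negative curvature a degeneration may contain collapsing regions. They have almost no volume, but they carry almost all of the norm of some sections, and so they change the limit.

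Let $\pi:\X\to B$ be a projective family over the disk whose fibers $X_t$, $t\ne0$, are manifolds of this kind, of dimension $n$. We write $\omega_t$, $\cH_{t,k}$, $\|\cdot\|_t$ and $\rho_{t,k}$ for the metric, the Bergman space, its norm and the Bergman kernel. Suppose first that $\X$ is smooth and that $X_0$ is a reduced simple normal crossing divisor with ample dualizing sheaf. Then $\omega_t$ converges to the complete Cheng--Yau metric on the regular part of $X_0$, by Tian \cite{Tian}, Leung--Lu \cite{LL} and Ruan \cite{Ruan}. Zhang \cite{Zhang} found subsequential limits of the collapsing part, and showed that they are unique over the zero-dimensional strata. From these results J. Sun obtained the following.

\begin{theorem}[\cite{Sun1,Sun2}]\label{thm-sun}
In the simple normal crossing case, let $k$ be large. Every sequence $t\to0$ has a subsequence along which, for suitable orthonormal bases, the images of the Bergman embeddings converge. The limit consists of the Bergman images of the components of $X_0$ and of $(\CP^1)^r$-bundles over the strata of codimension $r\geq1$.
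\end{theorem}

The case without triple intersections is the main theorem of \cite{Sun1}, where the need for a subsequence is questioned. The general normal crossing case is in \cite{Sun2}. In this article we remove both the subsequence and the hypothesis on the singularities.

We call $\pi$ a \emph{stable degeneration} if $\X$ is normal, $\pi$ is a submersion with connected fibers over $B^*$, $K=K_{\X/B}$ is $\mathbb Q$-Cartier and $\pi$-ample, and $(\X,X_0)$ is log canonical. Every projective degeneration of canonically polarized manifolds takes this form after a finite base change and a change of the central fiber, by semistable reduction and \cite[Theorem 1.8]{Fujino}.

Take a log resolution $\mu:\Y\to\X$ that is an isomorphism over $B^*$. Let $E_i$ be the components of its central fiber, and write
\[
K_\Y+\sum E_i=\mu^*(K_\X+X_0)+\sum A_iE_i,\qquad A_i\ge0.
\]
We call $E_i$ \emph{essential} if $A_i=0$. An \emph{essential stratum} is a component of an intersection of essential divisors. The images of the essential strata are the log canonical centers of $(\X,X_0)$, or \emph{centers} for short. They include the components of $X_0$. For a center $Z$, let $d(Z)+1$ be the largest codimension in $\Y$ of an essential stratum with image $Z$, and put
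\begin{gather*}
c(Z)=n-\dim Z,\qquad \lambda(Z)=c(Z)+d(Z),\\
a_k(Z)=(k-1)\lambda(Z)+d(Z).
\end{gather*}
The space $\mathbb V_k=H^0(\X,kK)/tH^0(\X,kK)$ has dimension $N_k=\dim\cH_{t,k}$. It is filtered by
\[
F_a=\{s\in\mathbb V_k:\ s\text{ vanishes on every center }Z\text{ with }a_k(Z)>a\},\qquad F_{-1}=0.
\]
If $kK$ is not Cartier, vanishing refers to a Cartier power of $s$. The \emph{weight} of $s\ne0$ is the least $a$ with $s\in F_a$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\pi$ be a stable degeneration, and let $k\geq1$ be such that $kK_{X_t}$ is very ample for small $t\ne0$. There are orthonormal bases of the spaces $\cH_{t,k}$ such that the images of the Bergman embeddings $\Phi_{t,k}:X_t\to\CP^{N_k-1}$ converge in the Hilbert scheme as $t\to0$. The limit $Y$ has the following description.
\begin{itemize}
\item There are sections $s_1,\dots,s_{N_k}$ of $kK$, giving a basis of $\mathbb V_k$ adapted to the filtration with weights $a_1,\dots,a_{N_k}$, such that
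\[
Y=\lim_{\epsilon\to0}\diag(\epsilon^{a_1},\dots,\epsilon^{a_{N_k}})\cdot X_0'.
\]
Here $X'_0$ is the flat limit of the images of $X_t$ under $[s_1:\dots:s_{N_k}]$.
\item If $kK$ is Cartier and $k$ is large, then $Y$ is isomorphic to the fiber over $\epsilon=0$ of the blow-up of $X_0\times\C_\epsilon$ along $\sum_{a\ge0}\mathcal I_a\epsilon^a$. Here $\mathcal I_a$ is the ideal of the union of the centers with $a_k(Z)>a$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $kK$ be Cartier and $k$ large.
\begin{itemize}
\item In the normal crossing case we obtain Theorem \ref{thm-sun} without a subsequence; see Corollary \ref{cor-snc}.
\item If $X_0$ is the only center, there are no bubbles and $Y\cong X_0$.
\item If $\X$ is smooth and the only singularity of $X_0$ is an ordinary $(n+1)$-fold point, then that point has $c=n$ and $d=1$. The bubble is the projective cone over a Calabi--Yau hypersurface.
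\end{itemize}
\end{remark}

The theorem comes from the exact asymptotics of the norms. Throughout we put
\[
L=-\log|t|^2.
\]

\begin{theorem}\label{thm-norm}
Let $\pi$ be a stable degeneration and $k\ge1$. If the class of $s\in H^0(\X,kK)$ lies in $F_a$, then $\lim_{t\to0}L^{-a}\|s\|_t^2$ exists. This limit defines a positive definite Hermitian form on $F_a/F_{a-1}$. If $s,s'$ have weights $a\ne a'$, then $\langle s,s'\rangle_t=o(L^{(a+a')/2})$.
\end{theorem}

We also determine the size of the potential and of the Bergman kernel. Let $u_t$ be the potential of $\omega_t$ relative to a Fubini--Study metric on $K$, as in \eqref{e-ke}.

\begin{theorem}\label{thm-2}
For every stable degeneration,
\[
\min_{X_t}u_t=-\big(\max_Z\lambda(Z)\big)\log L+O(1).
\]
If $kK$ is Cartier and $k$ is large, then $\max_{X_t}\rho_{t,k}$ lies between two positive constant multiples of $L^{\max_Z c(Z)}$.
\end{theorem}

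The second statement was known for normal crossings \cite{Sun1,Sun2}. For stable degenerations, Song \cite{Song} proved convergence of the non-collapsing part, and Pille-Schneider \cite{PS} found the hybrid limit of the volume forms. Almost optimal lower bounds for the potential are due to Di Nezza--Guedj--Guenancia \cite{DGG}. On a fixed stable variety Tang \cite{Tang} refined these, and proved upper bounds when there is a suitable log crepant resolution. Here we need upper and lower bounds on $X_t$ that agree up to a constant near each center.

We comment on the proofs. As in \cite{Sun1}, we construct almost orthonormal bases. Since no model metric is available, we work only with potentials. The lower bound comes from a subsolution, and the upper bound from an iteration on the total space. The main step is to show that $u_t+\lambda(Z)\log L$ has only one limit over $Z$. For this we approximate potentials given on a sequence of fibers by potentials defined on all fibers, and then use the concavity of a functional of the type studied in \cite{BBGZ}. The use of Bergman approximation together with valuatively independent bases follows Y. Li's work on Calabi--Yau degenerations \cite{Li1,Li2}. Blum and Liu \cite{BL} constructed such bases on Calabi--Yau varieties from higher rank degenerations. Lemma \ref{lem-basis} is a local analogue of their theorem. We prove it by an analytic form of Musta\c t\u a's summation formula \cite{Mus}.

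Section \ref{sec-2} fixes the geometry of the centers. Section \ref{sec-3} gives the bounds for the potential, and Section \ref{sec-4} proves its convergence on the collapsing part. Section \ref{sec-5} constructs the bases and proves Theorem \ref{thm-norm}. Theorems \ref{thm-main} and \ref{thm-2} are proved in Section \ref{sec-6}.

\section{Setting-up}\label{sec-2}

We shrink $B$ freely and take $t\ne0$ small. The letters $C$ and $\gamma$ denote positive constants independent of $t$. When speaking of generic points and valuations, we regard $\X$ as a projective scheme over $\C\{t\}$. We write $dd^c=\sqrt{-1}\partial\bar\partial$.

\subsection{Potentials and models}

Embed $\X$ in the product of a projective space and $B$ by a multiple $k_0K$. The Fubini--Study metric gives a metric $|\cdot|$ on $K$, with curvature $\theta$. It also gives volume forms $V_t$ on $X_t$ and $V=V_t\wedge\sqrt{-1}dt\wedge d\bar t$ on the regular part of $\X$. With $\theta_\phi=\theta+dd^c\phi$, we have
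\begin{equation}\label{e-ke}
\omega_t=\theta_{u_t},\qquad \omega_t^n=e^{u_t}V_t,\qquad \|s\|_t^2=\int_{X_t}|s|^2e^{-(k-1)u_t}V_t.
\end{equation}
A \emph{coordinate map} is a tuple $F=(F_1,\dots,F_l)$ of coordinates on a standard affine chart of the projective space. We put $dF=dF_1\wedge\dots\wedge dF_l$. For $l=n$ the forms $dF\wedge dt$ are sections of $K_\X$ with no common zero off $X_0$. Hence
\begin{equation}\label{e-theta}
|t|^CV_t\le\theta^n\le CV_t,
\end{equation}
and the maximum principle gives $u_t\le C$. By Schumacher's theorem \cite{Sch}, the function $u$ with $u|_{X_t}=u_t$ is $\theta$-psh on the total space $\X\setminus X_0$.

An ideal $\fb$ is \emph{vertical} if it contains a power of $t$. Let $|\fb|^2\le1$ be the sum of the squared norms of finitely many generators of some $\fb\otimes\cO(jk_0K)$. Then $dd^c\log|\fb|^2\ge-C\theta$.

A \emph{model} is a log resolution $\mu:\Y\to\X$ which is the blow-up of a vertical ideal, and on which the preimage of every center is a union of divisors $E_i$. A \emph{chart} is a closed unit polydisc centered on the central fiber $\Y_0$, with $t=z_0^{m_0}\cdots z_r^{m_r}$. We number the divisors so that $E_i=\{z_i=0\}$ for $i\le r$. On $X_t$ put
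\[
\omega_{\log}=\sum_{1\le i\le r}|d\log z_i|^2+\sum_{i>r}|dz_i|^2,
\]
where $|\alpha|^2$ stands for $\sqrt{-1}\alpha\wedge\bar\alpha$. Omitting another index $i\le r$ in place of $0$ gives a uniformly equivalent metric. For a smooth positive function $H$,
\begin{equation}\label{e-V}
V_t=H\prod_{i\le r}|z_i|^{2A_i}\,\omega_{\log}^n.
\end{equation}
For $i\le r$ and $I\subset\{0,\dots,r\}$ put
\[
x_i=-L^{-1}\log|z_i|^2,\qquad \Theta_I=\prod_{j\le r,\ j\notin I}|z_j|^2.
\]

\begin{lemma}\label{lem-int}
Let $I\ne\emptyset$ and $\gamma>0$. In a chart, $\int_{X_t}\Theta_I^\gamma\,\omega_{\log}^n\le CL^{|I|-1}$. The part where $\Theta_I<\eta$ or $\min_{i\in I}x_i<\eta$ contributes $o(1)L^{|I|-1}$ as $\eta\to0$, uniformly in $t$. For $I=\emptyset$ the integral is bounded by a positive power of $|t|$.
\end{lemma}

\begin{proof}
Omit an index in $I$ and use polar coordinates. Each remaining $i\in I$ contributes $2\pi L\,dx_i$ with $0\le x_i\le1$, and each $j\notin I$ contributes a finite measure. The last statement holds because $\Theta_\emptyset$ is at most a positive power of $|t|$.
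\end{proof}

\subsection{Log canonical centers}

Valuations centered on $X_0$ are normalized by $v(t)=1$. The quasi-monomial valuations of log discrepancy zero for $(\X,X_0)$ are the monomial valuations at the essential strata of any model, or at the strata of any dlt blow-up; see \cite{Kollar,BJ}. So $d(Z)+1$ is the largest rational rank of such a valuation with center $Z$. It is therefore independent of the model.

Replacing $t$ by a root preserves stability, the centers and the numbers $d(Z)$, and it multiplies $L$ by a constant. Hence we may assume that there is a \emph{semistable} model, one with all $m_i=1$, and we fix one.

For a nonempty set $I$ of essential indices in a chart, let $Z_I$ be the image of the corresponding stratum. This stratum lies in the divisor $\mu^{-1}(Z_I)$, so
\begin{equation}\label{e-chain}
Z_I=Z_{\{i\}}\quad\text{for some }i\in I.
\end{equation}

We use two results of the minimal model program for projective morphisms of analytic spaces. One is the finite generation of relative log canonical algebras of klt pairs \cite[Theorem 1.18]{Fujino}. The other is the existence of dlt blow-ups \cite[\S1.3]{Fujino}.

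\begin{lemma}\label{lem-extract}
Let $E$ be an essential divisor with image $Z$. For some $q$, the blow-up $W$ of $\fa=\mu_*\cO(-qE)$ is normal, $E$ is a divisor on $W$, and $\fa\cO_W=\cO_W(-qE)$. In particular $E$ is the whole preimage of $Z$ in $W$.
\end{lemma}

\begin{proof}
For small rational $\epsilon>0$, the boundary $\Gamma=\sum(1-\epsilon m_i)E_i-\epsilon E$ is klt. Over $\X$, the divisor $K_\Y+\Gamma$ is $\mathbb Q$-linearly equivalent to $\sum A_iE_i-\epsilon E$. Here $\sum A_iE_i$ is effective and exceptional, and it does not contain $E$. So $\bigoplus_m\mu_*\cO(-mE)$ is finitely generated. Choose $q$ with $\mu_*\cO(-mqE)=\fa^m$ for all $m$. The powers of $\fa$ are then integrally closed and defined by the single valuation $\ord_E$. Thus $W$ is normal, and $\ord_E$ is the only Rees valuation of $\fa$.
\end{proof}

\begin{lemma}\label{lem-mono}
If $Z\subsetneq Z'$ are centers, then $d(Z)>d(Z')$. Hence also $\lambda(Z)>\lambda(Z')$ and $a_k(Z)>a_k(Z')$.
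\end{lemma}

\begin{proof}
Take $W$ as above for $Z$. With its reduced central fiber it is crepant over $(\X,X_0)$. On a dlt blow-up of this pair, the preimage of $Z$ is the support of the pull-back of $qE$, so it is a union of boundary components. There is a stratum of codimension $d(Z')+1$ with image $Z'$. It lies in none of these components, and its intersection with one of them maps onto $Z$. The components of that intersection are strata of codimension $d(Z')+2$ \cite[Theorem 4.16]{Kollar}.
\end{proof}

\subsection{Tubes}\label{sub-tube}

Fix a center $Z$, and write $c,d,\lambda$ for its invariants. Choose a section $s_Z$ of a Cartier multiple $k_1K$, with $|s_Z|\le1$, which does not vanish identically on $Z$ but vanishes on every center not containing $Z$.

On the semistable model, let $S$ run over the essential strata of codimension $d+1$ with image $Z$. Let $S^\circ$ be the set of points of $S$ lying on no further $E_i$. Put
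\[
\Pi=\Big\{x\in\mathbb R_{>0}^{d+1}:\sum x_i=1\Big\},\qquad \Sigma=\Sigma_Z=\bigsqcup_SS^\circ\times\Pi,\qquad \nu_t=L^{-d}V_t.
\]
Near a point of $S^\circ$ we have $t=z_0\cdots z_d$. As in \cite{Zhang}, we use the \emph{tube coordinates} $z'=(z_{d+1},\dots,z_n)$ and $\xi_1,\dots,\xi_d$, where $z_i=e^{-L\xi_i/2}$. Then $\operatorname{Re}\xi_i=x_i$, and functions on $X_t$ have period $4\pi/L$ in $\operatorname{Im}\xi_i$.

By \eqref{e-V}, the push-forward of $\nu_t$ under $(z',x)$ converges to a measure $\nu$ on $\Sigma$. It is the product of a smooth positive volume form on $S^\circ$ and Lebesgue measure; compare \cite{BJ}. Every center meeting $\{s_Z\ne0\}$ contains $Z$. So Lemmas \ref{lem-int} and \ref{lem-mono} show that, for each $\kappa>0$, the mass of $\nu_t$ on $\{|s_Z|\ge\kappa\}$ is bounded, and that all but an arbitrarily small part of it lies over a compact subset of $\Sigma$. The same lemmas and \eqref{e-chain}, with $I$ the set of essential $i$ such that $Z_{\{i\}}\supset Z$, give
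\begin{equation}\label{e-sZ}
\int_{X_t}|s_Z|\,\nu_t\le C.
\end{equation}

We say that functions $\phi_j$ on $X_{t_j}$ \emph{converge on $\Sigma$} to $\phi(z',x)$ if they converge locally in measure in tube coordinates. This is independent of the chart, since a change of chart alters $x$ by $O(1/L)$. We use three facts.
\begin{itemize}
\item[(T1)] If the $\phi_j$ are uniformly bounded, supported in $\{|s_Z|\ge\kappa\}$, and converge to $\phi$, then $\int\phi_j\nu_{t_j}\to\int\phi\,\nu$.
\item[(T2)] A sequence of $\theta$-psh functions that is locally uniformly bounded in tube coordinates has a convergent subsequence. The upper semicontinuous representative $\phi$ of the limit is convex in $x$. Moreover $\limsup\phi_j(p_j)\le\phi(z',x)$ whenever $(z'(p_j),x(p_j))\to(z',x)$.
\item[(T3)] For a locally defined vertical ideal $\fb$, the functions $-L^{-1}\log|\fb|^2$ converge to $v_x(\fb)$, where $v_x$ is the monomial valuation with weights $x$. This is concave in $x$.
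\end{itemize}
Fact (T1) follows from the preceding paragraph. For (T2), add a local potential of $\theta$, and apply the compactness of psh functions and Hartogs' lemma. The limit is independent of $\operatorname{Im}\xi$ because the periods tend to zero. Fact (T3) holds because, for almost every $(z',x)$, one monomial dominates the expansion of each generator.

\section{General estimates on generic fibers}\label{sec-3}

\subsection{The lower bound}

For $\lambda\ge0$, let $\fb_\lambda$ be the product of the ideals of the centers $Z$ with $\lambda(Z)>\lambda$.

\begin{proposition}\label{prop-lower}
For every $\lambda\ge0$ and $\epsilon>0$,
\[
u_t\ge-\lambda\log L+\epsilon\log|\fb_\lambda|^2-C_\epsilon.
\]
\end{proposition}

The map from a stratum to its center may have critical points. We control them by a quantitative Sard lemma in the style of \cite{YC}.

\begin{lemma}\label{lem-sard}
Let $F$ be a holomorphic map from a neighborhood of a chart to $\C^l$. Let $J$ be the squared norm of $dF|_{X_t}$ for $\omega_{\log}$. For every $\eta>0$ and $0<\kappa\le1$, the set $F(X_t\cap\{J\le\kappa\})$ has Lebesgue measure at most $C_\eta\kappa^{1-\eta}$.
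\end{lemma}

\begin{proof}
We may assume that $1/\eta$ is an integer, and restrict to the region where $|z_0|\le|z_i|$ for $i\le r$. There $dz_0=-\sum_{i=1}^r\frac{m_iz_0}{m_0z_i}dz_i$ has bounded coefficients. So $dF=\sum a_Tdz_T$, where $T$ runs over the $l$-element subsets of $\{1,\dots,n\}$, with
\[
|a_T|\le C,\qquad |a_T|\prod_{i\in T}|z_i|\le C\kappa^{1/2}\quad\text{on }\{J\le\kappa\}.
\]
Choose semialgebraic branches $\zeta_i=z_i^\eta$. Interpolating the two bounds shows that the coefficients of $dF$ in the basis $d\zeta_T$ are at most $C\kappa^{(1-\eta)/2}$.

By definable choice in the o-minimal structure $\mathbb R_{\rm an}$, there is a definable family of sets $\Gamma_{t,\kappa}$ that $F$ maps bijectively onto the images in question. They have dimension at most $2l$. In the coordinates $\zeta$ they form a definable family of subsets of a bounded set. Their $2l$-dimensional volumes are therefore uniformly bounded, by the Cauchy--Crofton formula and uniform finiteness \cite{DM,YC}. Integrating $|dF\wedge d\bar F|$ over $\Gamma_{t,\kappa}$ proves the lemma.
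\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
We may take $\epsilon$ small. Write $\fb=\fb_\lambda$, and fix a model $\Y_1$. For each of the finitely many coordinate maps $F$, the logarithmic form $dF\wedge d\log t$ is holomorphic on $\Y_1$ after twisting by $\cO(l+1)$. Its coefficients generate an ideal $\mathfrak j_F$. Let $\Y\to\Y_1$ be a model on which all the ideals $\mathfrak j_F+(t)$ are principal.

It is enough to find, for each $p\in\Y_0$, smooth functions $\psi$ on $X_t$ with $|\psi|\le C$ and $C\theta+dd^c\psi\ge0$ everywhere, such that
\begin{equation}\label{e-sub}
(C\theta+dd^c\psi)^n\ge C^{-1}L^{-\lambda}|\fb|^{2\epsilon}V_t\quad\text{near }p.
\end{equation}
Indeed, a small multiple $\psi'$ of a finite sum of these satisfies \eqref{e-sub} everywhere, with $\theta/2$ in place of $C\theta$. Then $\psi'+\epsilon\log|\fb|^2-\lambda\log L-C$ is a subsolution of \eqref{e-ke}, and the maximum principle applies.

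Take a chart at $p$. Let $I$ be the set of essential indices $i$ with $\ord_{E_i}\fb=0$, and put $\Theta=\Theta_I$. Then
\begin{equation}\label{e-rhs}
|\fb|^{2\epsilon}V_t\le C\Theta^\gamma\omega_{\log}^n.
\end{equation}

\emph{Step 1: the contracted directions.} Let $\tau_i\ge0$ be minus the logarithm of the squared norm of the canonical section of $\cO(E_i)$. On $X_t$ we have $\tau_i\le CL$. For suitable metrics and numbers $b_i>0$, the form $C\theta-\sum b_idd^c\tau_i$ is the restriction of a K\"ahler form $\omega_\Y$. For $\eta\in(0,1)$ and a small constant $\kappa>0$, put
\[
\psi_1=\frac1L\sum_i\big(\kappa e^{-\eta\tau_i}-b_i\tau_i\big)+\frac{\kappa}{L^2}\sum_i\tau_i^2.
\]
This function is bounded. The forms $dd^c\tau_i$ extend smoothly to $\Y$. So $\omega'=\theta+dd^c\psi_1$ is positive, and in the chart
\begin{equation}\label{e-omega'}
C\omega'\ge\sum_{i\le r}\Big(\frac{|z_i|^{2\eta}}L+\frac1{L^2}\Big)|d\log z_i|^2+\frac1L\sum_{i>r}|dz_i|^2.
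\end{equation}
If $I=\emptyset$, then $\Theta^\gamma$ is at most a positive power of $|t|$, and \eqref{e-sub} follows.

Otherwise let $Z=Z_I$ and $l=\dim Z$. The ideal $\fb$ does not vanish on the stratum, so $n-l+|I|-1\le\lambda(Z)\le\lambda$. Omit an index of $I$ in $\omega_{\log}$. By \eqref{e-omega'}, $C\omega'$ dominates a diagonal form with $|I|-1$ entries $L^{-2}$ and all other entries $\Theta^\eta L^{-1}$. Hence, on every $(n-l)$-dimensional tangent subspace,
\begin{equation}\label{e-fiber}
\omega'^{\,n-l}\ge C^{-1}\Theta^{n\eta}L^{-\lambda}\omega_{\log}^{n-l}.
\end{equation}
This settles the case $l=0$.

\emph{Step 2: the directions of $Z$.} Choose a coordinate map $F$, regular at $\mu(p)$, such that $F:Z\dashrightarrow\C^l$ is dominant. We claim that $J\ge C^{-1}\Theta^b$ near $p$ for some $b$.

For $i\in I$, the image of $E_i$ in $\Y_1$ is an essential stratum whose center contains $Z$. So $F$ has generic rank $l$ on it, and $\ord_{E_i}\mathfrak j_F=0$. Thus $\mathfrak j_F+(t)$ is generated at $p$ by a monomial in the $z_j$ with $j\le r$, $j\notin I$. This monomial properly divides $t$, so by Nakayama's lemma it generates $\mathfrak j_F$. The logarithmic Jacobian of $\Y\to\Y_1$ has order at most $A_i$ along each $E_i$, so it too is such a monomial, up to a unit. Therefore $dF\wedge d\log t$, as a logarithmic form on $\Y$, has no zero near $p$ outside $\{\Theta=0\}$. The claim follows from the Nullstellensatz.

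Shrink the chart accordingly. For $\zeta\in\C^l$, let $G_t(\zeta)$ be the supremum of $J^{\eta-1}$ on $X_t\cap F^{-1}(\zeta)$ in the chart, or $0$ if this set is empty. Lemma \ref{lem-sard}, with exponent $\eta/2$, shows that the $G_t$ are bounded in $L^{1+\eta'}$ for some $\eta'>0$. Each $G_t$ is bounded and upper semicontinuous. So they have smooth majorants $G_t'\ge1$ on $\CP^l$ that are also bounded in $L^{1+\eta'}$. By Yau's theorem and Ko\l odziej's uniform estimate for such densities \cite{Kolo}, there are smooth $\omega_{FS}$-psh functions $\varphi_t$ on $\CP^l$ with
\[
|\varphi_t|\le C,\qquad(\omega_{FS}+dd^c\varphi_t)^l\ge C^{-1}G_t\,\omega_{FS}^l.
\]
Write $F_i=T_i/T_0$ in homogeneous coordinates. Let $\psi_2$ be the regularized maximum of
\[
\varphi_t\circ F+\log\frac{|T_0|^2+\dots+|T_l|^2}{\sum_i|T_i|^2}
\]
and a large negative constant. It is smooth, uniformly bounded and $k_0\theta$-psh. Near $p$ we have $k_0\theta+dd^c\psi_2=F^*(\omega_{FS}+dd^c\varphi_t)$. Applying \eqref{e-fiber} to the common kernel of the $dF_i$ gives
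\[
(\omega'+k_0\theta+dd^c\psi_2)^n\ge C^{-1}J^{\eta-1}J\,\Theta^{n\eta}L^{-\lambda}\omega_{\log}^n
\ge C^{-1}\Theta^{(b+n)\eta}L^{-\lambda}\omega_{\log}^n.
\]
Choose $\eta$ with $(b+n)\eta\le\gamma$. By \eqref{e-rhs}, $\psi=\psi_1+\psi_2$ satisfies \eqref{e-sub}.
\end{proof}

\subsection{Masses near a center}

From here to the end of Section \ref{sec-4} we fix $Z$ and use the notation of \S\ref{sub-tube}. Put $l=\dim Z=n-c$ and $w_t=u_t+\lambda\log L$. By Lemma \ref{lem-mono}, $s_Z$ vanishes on the zero set of $\fb_\lambda$. So
\begin{equation}\label{e-w}
L^c\omega_t^n=e^{w_t}\nu_t,\qquad w_t\ge\epsilon\log|s_Z|-C_\epsilon\quad\text{for all }\epsilon>0.
\end{equation}

Let $E$ be the essential divisor obtained by blowing up one of the strata $S$, with $E=S$ if $d=0$. Take $\fa,q,W$ from Lemma \ref{lem-extract}, and put
\[
\sigma=-q^{-1}\log|\fa|^2,\qquad y=\sigma/L.
\]
Then $0\le y\le C$, and $|I_Z|^2\le Ce^{-Ly}$ for the ideal $I_Z$ of $Z$. Since $\fa$ vanishes on every $S$, the function $y$ has positive lower bounds over compact subsets of $\Sigma$.

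For $\delta>0$, $M>0$ and $1\le N\le L/C$, define
\[
\phi^0=M-N(y-\delta),\qquad
\cP_t=\{\phi\ \theta\text{-psh on }X_t:\ \phi^0\le\phi\le\max(\phi^0,M)\}.
\]
On a model where $\fa$ is principal, we have
\begin{equation}\label{e-phi0}
\theta/2\le\theta_{\phi^0}\le\theta+C(N/L)\,\omega_\Y.
\end{equation}
All elements of $\cP_t$ equal $\phi^0$ on $\{y\le\delta\}$. If $w_t<M$ on $\{y\ge\delta\}$, then $\cP_t$ contains the function
\begin{equation}\label{e-glue}
\tilde w_t=\max(w_t,\phi^0)\ \text{ on }\{y\ge\delta\},\qquad \tilde w_t=\phi^0\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{lem-mass}
\begin{itemize}
\item[(a)] For $\phi_1,\dots,\phi_n\in\cP_t$,
\[
\int_{\{y\ge\delta\}}\theta_{\phi_1}\wedge\dots\wedge\theta_{\phi_n}\le C_\delta(N/L)^c.
\]
\item[(b)] Fix $\delta,M,N$, and a section $s$ of a Cartier multiple of $K$ with $|s|\le1$ and $s|_Z\not\equiv0$. Then
\[
\lim_{\kappa\to0}\ \limsup_{t\to0}\ \sup_{\phi\in\cP_t}L^c\int_{\{y\ge\delta,\ |s|\le\kappa\}}\theta_\phi^n=0.
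\]
\end{itemize}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e-small}
\int_{\{y\ge\delta\}}\theta^j\wedge\omega_\Y^{n-j}=O(|t|^\gamma)\qquad\text{for }j>l.
\end{equation}
In a chart, consider the region where $|z_0|\le|z_i|$ for $i\le r$. There $X_t$ is a multivalued graph over $E_0$ with bounded slope. The part where $|z_i|\le|t|^\gamma$ for some $1\le i\le r$ has volume $O(|t|^{2\gamma})$. For small $\gamma$, both $z_0$ and $dz_0$ are $O(|t|^\gamma)$ on the rest, and $y\ge\delta$ can hold there only if $\mu(E_0)\subset Z$. In that case $\theta^j|_{E_0}=0$. This proves \eqref{e-small}.

By Stokes' theorem, the integral in (a) equals that of $\theta_{\phi^0}^n$. So (a) follows from \eqref{e-phi0} and \eqref{e-small}.

For (b), let $h=\log2-\log(|s|^2+\kappa^2)\ge0$. Then $dd^ch\le C\theta_{\phi^0}$, with $C$ independent of $\kappa$. Integration by parts and (a) give
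\[
\int h\,(\theta_\phi^n-\theta_{\phi^0}^n)=\sum_{j=0}^{n-1}\int(\phi-\phi^0)\,dd^ch\wedge\theta_\phi^j\wedge\theta_{\phi^0}^{n-1-j}\le CL^{-c}.
\]
The currents $[X_t]$ converge to $\sum m_i[E_i]$, and the sets $\{y\geq\delta\}$ accumulate only on $\mu^{-1}(Z)$. With \eqref{e-small} this yields
\[
\limsup_{t\to0}L^c\int_{\{y\ge\delta\}}h\,\theta_{\phi^0}^n\le C\sum_{\mu(E_i)=Z}\int_{E_i}h\,\theta^l\wedge\omega_\Y^c.
\]
The right side is bounded independently of $\kappa$, since $\log|s|$ is integrable on these $E_i$. As $h\ge-\log\kappa^2$ on $\{|s|\le\kappa\}$, (b) follows.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop-upper}
On $\{\sigma\ge1\}\subset\X\setminus X_0$ we have $u\le-\lambda\log\sigma+C$. In particular $w_t\le C_\delta$ on $\{y\ge\delta\}$.
\end{proposition}

\begin{proof}
If $Z$ is a component of $X_0$, then $\lambda=0$ and this is the bound $u\le C$. Otherwise $d\ge1$. For large $R$ put
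\[
\beta(R)=\max\Big(0,\ \sup_{\{\sigma>R\}}u+\lambda\log R\Big)\le C\log R.
\]
We must show that $\beta$ is bounded.

Let $S$ be the stratum that defines $E$. Take a chart at a point of $S^\circ$ on which $s_Z$ has no zero. Let $T_t$ be the part of $X_t$ in this chart where all $x_i>1/(2d+2)$. Fix $\delta$ such that $y\ge2\delta$ on $T_t$.

Given $R$, consider any $t$ with $L=2R/\delta$. Then $w_t<M:=\beta(R)+C$ on $\{y\ge\delta\}$, and $w_t\ge-C$ on $T_t$ by \eqref{e-w}. For $N=(M+C)/\delta=O(\log L)$, the function \eqref{e-glue} equals $w_t$ on $T_t$. So Lemma \ref{lem-mass}(a) gives $\int_{T_t}e^{w_t}\nu_t\le CN^c$. By the sub-mean value inequality in tube coordinates, $w_t\le C\log(2+\beta(R))$ where $z'$ is small and $x$ is near the barycenter of $\Pi$.

Let $U\subset W$ be a small polydisc around a general point of $E$ lying over small $z'$. On $U$ we have $t=\zeta^{d+1}$ and $\sigma=-\log|\zeta|^2+O(1)$, for a coordinate $\zeta$. On $U\cap X_t$ all $x_i$ equal $1/(d+1)+O(1/L)$. The function $u$ is bounded above, so it extends to a $\theta$-psh function on the normal space $W$. The maximum principle in $\zeta$ now gives
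\begin{equation}\label{e-start}
u+\lambda\log R\le\tfrac12\beta(R)+C\quad\text{on }U\cap\{\sigma>L\}.
\end{equation}

Call $p\in E\subset W$ \emph{good} if there are $\gamma\in(0,1)$, $C$ and a neighborhood of $p$, all independent of $R$, such that on this neighborhood
\[
u+\lambda\log R\le(1-\gamma)\beta(R)+C\quad\text{wherever }\sigma>L+C.
\]
Let $E^\circ$ be the connected set where $E$ and $W$ are both smooth. By \eqref{e-start} it contains a good point. Take any polydisc along $E^\circ$ with $E=\{\zeta=0\}$. On the slices where $\zeta$ is constant and $\sigma>L$, we have $u+\lambda\log R\le\beta(R)$. The two-constants theorem on these slices shows that, if one point of $E$ in the polydisc is good, then all are. So every point of $E^\circ$ is good.

Now let $p\in E\setminus E^\circ$, and let $g$ be a local equation of $qE$. Choose functions $f_1,\dots,f_{n-1}$ vanishing at $p$ such that $p$ is isolated in $\{f=0\}\cap(E\setminus E^\circ)$. The fibers of $(g,f)$ have positive dimension everywhere, and $\sigma$ varies by $O(1)$ on each. The fibers through points near $p$ meet a small sphere around $p$ only near a compact subset of $E^\circ$. By the maximum principle on these fibers, $p$ is good.

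Since $E$ is compact, we obtain $\beta(4R/\delta)\le(1-\gamma)\beta(R)+C$ for all large $R$. Hence $\beta$ is bounded.
\end{proof}

\section{Collapsing part}\label{sec-4}

By \eqref{e-w} and Proposition \ref{prop-upper}, the functions $w_t$ are locally uniformly bounded over $\Sigma\cap\{s_Z\ne0\}$. So (T2) provides subsequential limits. This section shows that they all coincide.

\begin{theorem}\label{thm-limit}
As $t\to0$, the functions $w_t$ converge on $\Sigma$ to a function $w_Z$, which is locally bounded on $\{s_Z\ne0\}$.
\end{theorem}

In this section $1/\delta$ is always an integer greater than $d+1$.

\subsection{Valuatively independent functions}

\begin{lemma}\label{lem-shilov}
There is a finite set $\mathcal S_\delta$ of essential divisors, containing $E$ and satisfying $v(\fa)\ge q\delta$, with the following property. Let $f$ be a regular function on a scheme $\mathcal U$ \'etale over $\X$, and let $a\in\mathbb Q$. If $v(f)\ge a$ for all divisors over $\mathcal U$ that lie above $\mathcal S_\delta$, then $|f|\le C|t|^a$ on $\{y\ge\delta\}$, locally uniformly on $\mathcal U$.
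\end{lemma}

\begin{proof}
On $W$ the divisor of $t$ is $(d+1)E+E'$, with $E'$ reduced. So locally $t^q=g^{d+1}h$, where $g$ and $h$ are equations of $qE$ and $qE'$. Put $j=1/\delta$, so that $\{y\ge\delta\}=\{|\fa|^j\le|t|^q\}$. Consider the normalized blow-up of $(g^{j-d-1},h)$, and in it the open set $W^\circ$ where $g^{j-d-1}/h$ is regular. It contains the closure of $\{y\ge\delta\}$. Let $\mathcal S_\delta$ be the set of components of $\{t=0\}$ in $W^\circ$.

Apart from $E$, these divisors are exceptional over $W$. The fibers of the blow-up have dimension at most one, so each of them dominates a component of $E\cap E'$. Transversally to a general point of such a component, the log canonical pair $(W,E+E')$ is a cyclic quotient of the plane with its two axes \cite[Theorem 4.15]{KM}. The ideal is monomial there, so the divisor is toric, and hence essential.

Finally, if $b>0$ and $ab$ are integers, then $f^b/t^{ab}$ has no poles over $W^\circ$. By normality it is regular, and so it is bounded on compact sets.
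\end{proof}

Suppose we are given finitely many essential divisors with center $Z$. Their fibers over $Z$ may be disconnected, so we pass to a cover. Choose a finite Galois extension $\Bbbk$ of $\C(Z)$ that contains the algebraic closure of $\C(Z)$ in the function field of each divisor. Over a small smooth affine open set $Z^\circ\subset Z$, it defines a finite \'etale cover $\tilde Z\to Z^\circ$. We will shrink $Z^\circ$ finitely many times.

Choose a coordinate map $F$, on an affine chart $\X^\circ\supset Z^\circ$, such that $Z^\circ\to\C^l$ is \'etale. Then $\tilde\X=\X^\circ\times_{\C^l}\tilde Z$ is \'etale over $\X$. It contains a copy of $\tilde Z$, and the projection $\varpi:\tilde\X\to\tilde Z$ is a retraction. Over a relatively compact part of $Z^\circ$, a neighborhood of $\tilde Z$ is a finite unramified cover of a neighborhood of $Z^\circ$.

Let $v_1,\dots,v_r$ be the divisors over $\tilde\X$ with center $\tilde Z$ that lie above the given ones. Their general fibers over $\tilde Z$ are irreducible. Let $(A,\mathfrak m)$ be the local ring of $\tilde\X$ at the generic point of $\tilde Z$. It is normal and excellent, and $\varpi$ makes $\Bbbk$ a coefficient field.

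\begin{lemma}\label{lem-basis}
For every $D$ there are finitely many nonzero $\vartheta_\alpha\in A$ that generate $A/\mathfrak m^D$ over $\Bbbk[t]$ and satisfy
\[
v_i\Big(\sum_\alpha P_\alpha\vartheta_\alpha\Big)=\min_\alpha\big(\ord_tP_\alpha+v_i(\vartheta_\alpha)\big)
\]
for all $P_\alpha\in\Bbbk[t]$ and $1\le i\le r$.
\end{lemma}

\begin{proof}
Let $v_0$ be the $t$-adic order on $A[1/t]$. It is the minimum of the orders along the components of the central fiber, which are essential divisors. Let $b_i^{-1}\mathbb Z$ be the group of values of $v_i$. Let $\be_i$ have the entry $b_i^{-1}$ in place $i$ and zeros elsewhere. For $\bm\in\prod_{i=0}^rb_i^{-1}\mathbb Z$ put
\[
A(\bm)=\{f\in A[1/t]:v_i(f)\ge \bm_i\text{ for all }i\}.
\]
We claim that, for $J\subset\{0,\dots,r\}$ and $j\notin J$,
\begin{equation}\label{e-dist}
A(\bm+\be_j)\cap\sum_{i\in J}A(\bm+\be_i)=\sum_{i\in J}A(\bm+\be_i+\be_j).
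\end{equation}

Let $f=\sum_{i\in J}f_i$ belong to the left side, with $f_i\in A(\bm+\be_i)$. We may assume that $\bm_0=0$ and that $f$ and all $f_i$ are nonzero. By faithful flatness, it suffices to decompose $f$ in the analytic local ring at a general point of $\tilde Z$. Let $U$ be a small Stein neighborhood of that point, and let $b=2|J|+2$. On the Stein manifold $U\setminus\{tf\prod f_i=0\}$, take the finite unramified cover given by $g_i^b=f_i$. Since $|f|\le C|g|^b$ and $(\X,(1-\epsilon)X_0)$ is klt,
\[
\int|f|^2\,|g|^{-b}\,|f|^{-1}|t|^{-2(1-\epsilon)}V<\infty.
\]
Up to a bounded factor, $V$ is a flat metric on the anticanonical bundle over $U$. So Skoda's division theorem \cite{Dem} gives $f=\sum g_i\eta_i$ with
\[
\int|\eta_i|^2|g|^{-(b-2)}|f|^{-1}|t|^{-2(1-\epsilon)}V<\infty.
\]
Let $h_i$ be the average of $g_i\eta_i$ over the deck group. Then $f=\sum h_i$ and
\[
\int_U|h_i|^2\,|f_i|^{-2/b}\big(\max_{i'\in J}|f_{i'}|\big)^{-1+2/b}\,|f|^{-1}|t|^{-2(1-\epsilon)}V<\infty.
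\]
In particular $h_i$ is square integrable, so it extends holomorphically to the normal space $U$. Along an essential divisor $v$, the form $V/|t|^2$ has a logarithmic pole. Hence
\[
v(h_i)>\tfrac1b\,v(f_i)+\big(\tfrac12-\tfrac1b\big)\min_{i'}v(f_{i'})+\tfrac12v(f)-\epsilon.
\]
The values are discrete, so for small $\epsilon$ the germ $h_i$ satisfies the inequalities defining $A(\bm+\be_i+\be_j)$. This proves \eqref{e-dist}.

Make $\mathcal R=\bigoplus_\bm A(\bm)$ a module over $\Bbbk[T_0,\dots,T_r]$, where $T_i$ acts by the inclusions $A(\bm+\be_i)\subset A(\bm)$. Then \eqref{e-dist} says that the $T_i$ form a regular sequence in any order. The graded pieces of $\mathcal R/(T)\mathcal R$ are $A(\bm)/\sum_iA(\bm+\be_i)$. For all $\bm$ with $\bm_0=0$, lift $\Bbbk$-bases of these pieces to elements $\vartheta_\alpha\in A$. The elements $t^a\vartheta_\alpha$, $a\in\mathbb Z$, then give bases in all degrees.

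Take a nontrivial $\Bbbk$-linear combination of these elements, whose degrees all have the same $i$-th entry $m$. We claim that its value under $v_i$ is exactly $m$. Otherwise, after multiplying its terms by monomials in the $T_j$, $j\ne i$, we would get a relation in $\mathcal R/T_i\mathcal R$. The terms of lowest order in $T$ would then contradict the quasi-regularity of regular sequences \cite[Theorem 16.2]{Mat}. This proves the formula for $v_i$.

Starting from $A=A(0)$ and subtracting basis elements repeatedly, we see that the $t^a\vartheta_\alpha$ with $a\ge0$ span $A$ modulo ideals $A(\bm)$ with $\bm\ge0$ and $\sum\bm_i$ as large as we like. These ideals lie in $\mathfrak m^D$ by Izumi's theorem \cite{Rees}. Since $A/\mathfrak m^D$ has finite dimension, finitely many $\vartheta_\alpha$ suffice.
\end{proof}

We need two analytic consequences, valid after shrinking $Z^\circ$. First, we may assume that some of the $t^a\vartheta_\alpha$ form a basis of $\cO/I_{\tilde Z}^D$ over $\cO_{\tilde Z}$. Every holomorphic function $P$ near $\tilde Z$ then has a unique expansion in this basis. On $X_t$ it reads
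\begin{equation}\label{e-expand}
\begin{gathered}
P=\sum_\alpha(P_\alpha\circ\varpi)\,\vartheta_\alpha+Q,\\
|P_\alpha|\le C\sup|P|,\qquad|Q|\le C|I_Z|^D\sup|P|.
\end{gathered}
\end{equation}
Here the $P_\alpha$ are holomorphic on $\tilde Z$ and polynomial in $t$. The estimates hold near any given point, with the supremum over an arbitrarily small fixed neighborhood. They follow from the open mapping theorem for sections of coherent sheaves.

Second, realize $v\in\{v_1,\dots,v_r\}$ by a divisor $E_v$ on the pull-back of a model that dominates the semistable one. Let $E_v^\circ$ be the set of its points that lie on no other component of the central fiber, and at which $\varpi|_{E_v}$ is a submersion. We may assume that $E_v^\circ\to\tilde Z$ is onto, with irreducible fibers. Let $U$ be any small neighborhood of a point $p\in E_v^\circ$. Then, for $z$ near $\varpi(p)$, small $t$ and all $c_\alpha\in\C$,
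\begin{equation}\label{e-indep}
\max_\alpha|c_\alpha|\,|t|^{v(\vartheta_\alpha)}\le C\sup_{U\cap X_t\cap\varpi^{-1}(z)}\Big|\sum_\alpha c_\alpha\vartheta_\alpha\Big|.
\end{equation}
To see this, write $t=\zeta^b$ and $\vartheta_\alpha=\zeta^{bv(\vartheta_\alpha)}(\vartheta^0_\alpha+O(\zeta))$ near $p$. By Lemma \ref{lem-basis}, the leading terms $\vartheta^0_\alpha$ with $v(\vartheta_\alpha)$ in one class modulo $\mathbb Z$ are linearly independent over $\Bbbk$. After shrinking $Z^\circ$, they are independent over $\C$ on every fiber, and so on every open subset of a fiber. Different classes are separated by the characters of the cyclic group that permutes the $b$ sheets of $U\cap X_t$. The errors $O(\zeta)$ are absorbed for small $t$.

\subsection{Moving potentials between fibers}

In this subsection $\delta,M,N$ are fixed. We also fix a continuous function $\chi$ of $(y,|s_Z|)$, with values in $[0,1]$, that vanishes when $|s_Z|$ is small. For $\phi\in\cP_t$ put
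\begin{gather*}
\cE_t(\phi)=\frac{L^c}{n+1}\sum_{j=0}^n\int_{X_t}(\phi-\phi^0)\,\theta_\phi^j\wedge\theta_{\phi^0}^{n-j},\\
\cF_t(\phi)=\cE_t(\phi)-\int_{X_t}\chi e^\phi\nu_t.
\end{gather*}
Both are uniformly bounded, by Lemma \ref{lem-mass}(a). The Monge--Amp\`ere energy $\cE_t$ is concave \cite{BBGZ}, and
\begin{equation}\label{e-energy}
L^c\int(\phi-\psi)\theta_\phi^n\le\cE_t(\phi)-\cE_t(\psi)\le L^c\int(\phi-\psi)\theta_\psi^n.
\end{equation}

\begin{proposition}\label{prop-move}
Let $t_j\to0$, and let $\phi_j\in\cP_{t_j}$ converge on $\Sigma$ to $\phi$. For every small $\epsilon>0$ there are functions $g_t\in\cP_t$, defined for all small $t$, such that:
\begin{itemize}
\item[(a)] $g_t$ converges on $\Sigma$ as $t\to0$, to a function $g$ with $\int\chi\,(g-\phi)_+\nu\le C\epsilon$;
\item[(b)] $\lim_{t\to0}\cE_t(g_t)$ exists and is at least $\limsup_j\cE_{t_j}(\phi_j)-C\epsilon$.
\end{itemize}
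The constant $C$ does not depend on $\epsilon$.
\end{proposition}

\begin{proof}
Let $C_0$ bound the absolute values of all elements of the $\cP_t$. Put $m=L/\epsilon$.

\emph{Step 1: choices.} Choose a compact set $\Pi'\subset\Pi$ such that $\chi\nu$ has mass at most $\epsilon$ on $\{x\notin\Pi'\}$. Convex functions on $\Pi$ bounded by $C_0$ are uniformly Lipschitz near $\Pi'$. So there is a finite set $\Lambda\subset\Pi$ of rational points with the following property. If $f_1,f_2$ are convex, $|f_2|\le C_0$ and $f_1\le f_2+\epsilon$ on $\Lambda$, then $f_1\le f_2+2\epsilon$ on $\Pi'$.

Apply the preceding subsection to the divisors $v_x$, for $x\in\Lambda$ and all strata $S$, together with the members of $\mathcal S_\delta$ that have center $Z$. Remove from $Z^\circ$ the centers of the other members of $\mathcal S_\delta$. Choose $D$ so large that, for small $t$,
\begin{equation}\label{e-D}
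|I_Z|^{2D}\le e^{-m(2C_0+3)}
\end{equation}
on $\{y\ge\delta\}$ and near each point of each $E_v^\circ$. Take the $\vartheta_\alpha$ from Lemma \ref{lem-basis}, and fix $Z^\circ$ so that \eqref{e-expand} and \eqref{e-indep} hold.

Choose a section $s$ of a Cartier multiple $k_2K$, with $|s|\le1$ and $s|_Z\not\equiv0$, that vanishes on $Z\setminus Z^\circ$ and on $\X\setminus\X^\circ$. Choose $\kappa\in(0,1)$ so that the upper limit in Lemma \ref{lem-mass}(b) and the $\chi\nu$-mass of $\{|s|\le\kappa\}$ are both less than $\epsilon$. Next choose $\epsilon'>0$ with $k_2\epsilon'\le\epsilon$ and $\epsilon'|\log\kappa^2|\le\epsilon$. Finally choose $\kappa'<\kappa$ with $\epsilon'\log\kappa'^2\le-M-C_0-1$.

On $\X^\circ$ write $\theta=dd^c\varrho$. Let $\mathbb B$ be the intersection of $\X^\circ$ with a Euclidean ball that contains $\{|s|\ge\kappa'/4\}$.

\emph{Step 2: Bergman approximation.} Let $t=t_j$. Let $\mathcal B_j$ be the set of holomorphic functions $P$ on $X_t\cap\mathbb B$ with
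\[
\int|P|^2e^{-m(\phi_j+\varrho)}V_t\le1.
\]
We use the Ohsawa--Takegoshi extension theorem on Stein manifolds \cite{Dem}, whose constant does not depend on the psh weight. First extend from a point $p$, regarded as a component of a fiber of a coordinate map to $\C^n$. By \eqref{e-theta}, the Jacobian of a suitable such map costs at most a factor $|t|^{-C}\le e^{Cm\epsilon}$. Factors independent of $t$ are $e^{o(m)}$. So, for large $j$ and every $p\in X_t$ with $|s(p)|\ge\kappa$, some $P\in\mathcal B_j$ satisfies
\begin{equation}\label{e-peak}
m^{-1}\log|P(p)|^2\ge(\phi_j+\varrho)(p)-C\epsilon.
\end{equation}

Next extend each $P\in\mathcal B_j$ from $X_t$ to $\mathbb B\setminus X_0$, with the weight $e^{-m\varrho}V$. The extension is square integrable, so it is holomorphic on $\mathbb B$. For large $j$ it satisfies $|P|^2\le e^{m(\varrho+C_0+1)}$ on compact sets. Expand it as in \eqref{e-expand}. By \eqref{e-D},
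\begin{equation}\label{e-rem}
|Q|^2\le e^{m(\varrho-C_0-1)}
\end{equation}
on $\{y\ge\delta\}$ and near the points of $E_v^\circ$, in the region $|s|\ge\kappa'/4$.

On $\tilde Z\cap\{|s|>\kappa'/4\}$ define
\[
\varphi_\alpha(z)=\max\Big(\varrho(z)-C_0,\ \limsup_{j\to\infty,\ \tilde z\to z}\ \sup_{P\in\mathcal B_j}m^{-1}\log|P_\alpha(\tilde z)|^2\Big).
\]
These functions are psh and locally bounded. Near $p\in E_v^\circ$, the fiber $X_t$ is a union of polydiscs of fixed size. On them $V_t$ is comparable to Lebesgue measure, because $v$ is essential. The sub-mean value inequality, \eqref{e-rem} and \eqref{e-indep} therefore give
\begin{equation}\label{e-coef}
(\varphi_\alpha-\varrho)(\varpi(p))-\epsilon\,v(\vartheta_\alpha)\le\limsup_{X_{t_j}\ni p_j\to p}\phi_j(p_j),
\end{equation}
where the upper limit is over all such sequences.

If $v$ lies above $\mathcal S_\delta$, then $\liminf y(p_j)\ge\delta$, and the right side is at most $M$. If $v$ lies above $v_x$ with $x\in\Lambda$, then by (T2) it is at most $\phi(z',x)$, where $z'\in S^\circ$ is the image of $p$. Every general $z'$ occurs in this way, on each sheet of the cover.

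Since $\tilde Z$ is Stein, $\varphi_\alpha$ is a decreasing limit of smooth psh functions near $\{|s|\ge\kappa'/3\}$. Let $\varphi'_\alpha$ be one far out in this sequence. By Dini's lemma, the left side of \eqref{e-coef} for $\varphi_\alpha'$ is at most $M+\epsilon$ in the first case. In the second case it is at most $\phi(z',x)+\epsilon$ for all $x\in\Lambda$, outside a set of $z'$ over which $\chi\nu$ has mass at most $\epsilon$.

\emph{Step 3: the functions $g_t$.} Fix an integer $D'$ larger than all $v_i(\vartheta_\alpha)$. For every small $t$, put
\[
\tau_\alpha=\varphi_\alpha'\circ\varpi-\varrho+m^{-1}\log\big(|\vartheta_\alpha|^2+|t|^{2D'}\big).
\]
This is a smooth $\theta$-psh function on the finite cover of $X_t\cap\{y\ge\delta,\ |s|\ge\kappa'/2\}$. Lemma \ref{lem-shilov} and the first case above give $\tau_\alpha\le M+2\epsilon$. For $t=t_j$ with $j$ large, \eqref{e-peak}, \eqref{e-rem} and the definition of $\varphi_\alpha$ give
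\begin{equation}\label{e-dom}
\max_\alpha\tau_\alpha\ge\phi_j-C\epsilon\quad\text{on }\{y\ge\delta,\ |s|\ge\kappa\}.
\end{equation}

We use a symmetric regularized maximum that lies between $\max$ and $\max+\epsilon$, and that ignores arguments more than $2\epsilon$ below the maximum. On $\{y\ge\delta,\ |s|\ge\kappa'/2\}$, let $g_t$ be the regularized maximum of $\phi^0$ and of the $\theta$-psh functions
\[
(1-\epsilon)\tau_\alpha+\epsilon'\log|s|^2-6\epsilon,
\]
taken over all $\alpha$ and all sheets. These functions are at most $M-4\epsilon$, and at most $-C_0-1$ where $|s|\le\kappa'$. So $g_t\le M$, and $g_t=\phi^0$ where $y\le\delta+\epsilon/N$ or $|s|\le\kappa'$. Extended by $\phi^0$, it is an element of $\cP_t$.

By (T3), each $\tau_\alpha$ converges to a function that is convex in $x$, and $g_t$ converges to some $g$. The second case above and the choice of $\Lambda$ give $g\le\phi+C\epsilon$ outside a set of $\chi\nu$-mass $3\epsilon$. This proves (a). By \eqref{e-energy}, \eqref{e-dom} and Lemma \ref{lem-mass}, for $t=t_j$ we have
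\[
\cE_t(\phi_j)-\cE_t(g_t)\le L^c\int_{\{y\ge\delta\}}(\phi_j-g_t)\,\theta_{g_t}^n\le C\epsilon.
\]

\emph{Step 4: the energy converges.} Locally on $\X$, both $g_t$ and $\phi^0$ are fixed smooth functions of the point and of finitely many quantities $L^{-1}\log|\fb|^2$, with $\fb$ vertical. Take a partition of unity, and local log resolutions of these ideals. Then $L^{-c}\cE_t(g_t)$ is a finite sum of integrals over charts,
\[
\int_{X_t}H(z,x,1/L)\,\omega_{\log}^n,\qquad H\text{ smooth}.
\]
We show that each has an asymptotic expansion in descending integer powers of $L$.

Write $H=\sum_JH_J$ over the subsets $J\subset\{0,\dots,r\}$. Here $H_J$ is obtained by setting $z_i=0$ for $i\le r$, $i\notin J$, and subtracting the value at $z_j=0$ for each $j\in J$. Then $H_J$ and its derivatives in $(x,1/L)$ are $O(\prod_{j\in J}|z_j|)$. So the region $\sum_{j\in J}m_jx_j\ge1/2$ contributes $O(|t|^\gamma)$; this includes the whole term with $J=\{0,\dots,r\}$.

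For the other terms, omit an index outside $J$, and integrate over the remaining $z_i$ with $i\le r$, $i\notin J$. This gives $L^{r-|J|}$ times an integral over a simplex, which is smooth in $((x_j)_{j\in J},1/L)$. Expand it by Taylor's formula at $0$. Since $x_j=-\log|z_j|^2/L$, and $|z_j|\,\big|\log|z_j|\big|^a$ is integrable against $|d\log z_j|^2$ for every $a$, we obtain the expansion.

Thus $\cE_t(g_t)$ has an asymptotic expansion in integer powers of $L$. It is bounded, so it converges.
\end{proof}

\begin{corollary}\label{cor-max}
Let $\psi_t\in\cP_t$ satisfy $\cF_t(\psi_t)\ge\sup_{\cP_t}\cF_t-o(1)$. Then any two subsequential limits $\psi,\psi'$ agree almost everywhere on $\{\chi>0\}$.
\end{corollary}

\begin{proof}
We may assume that $\sup\cF_t$ tends to limits $f$ and $f'$ along the two sequences. Apply Proposition \ref{prop-move} to both, and test $\cF_t$ on $(g_t+g_t')/2$. Using the concavity of $\cE_t$ and (T1), and letting $\epsilon\to0$, we get
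\[
\min(f,f')\ge\liminf_{t\to0}\sup_{\cP_t}\cF_t\ge\frac{f+f'}2+\frac12\int_\Sigma\chi\,\big(e^{\psi/2}-e^{\psi'/2}\big)^2\nu.\qedhere
\]
\end{proof}

\subsection{Uniqueness of the limit}

It remains to compare $w_t$ with the almost maximizers of $\cF_t$. We first show that the boundary condition in $\cP_t$ is imposed far from most of the tube. Distances, volumes and the Laplacian $\Delta=\operatorname{tr}_{\omega_t}dd^c$ refer to $\omega_t$. Put
\[
f=|s_Z|e^{-k_1w_t/2}.
\]
By \eqref{e-w} and \eqref{e-sZ},
\begin{equation}\label{e-f}
f\le C,\qquad\Delta\log f\ge-k_1n/2,\qquad\int f^2\omega_t^n\le CL^{-c}.
\end{equation}
For $\epsilon>0$ let $Q_t=\{y>\epsilon,\ |s_Z|>\epsilon\}\subset X_t$. On $Q_t$ both $|w_t|$ and $1/f$ are at most $C_\epsilon$.

\begin{lemma}\label{lem-far}
Let $G_t$ be the set of points of $Q_t$ within distance $2R$ of $\{y\le3\delta\}$. Then $\limsup_{t\to0}\nu_t(G_t)\le C(\epsilon,R)\,\delta$.
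\end{lemma}

\begin{proof}
We have $dd^cy\le C\theta/L$. So $\hat y=y+C(u_t-\min u_t)/L$ satisfies $\Delta\hat y\le Cn/L$. By Proposition \ref{prop-lower}, $0\le\hat y-y=O(L^{-1}\log L)$.

Let $H_\tau=e^{\tau\Delta}$. For small $t$ we have $H_3\hat y\le\hat y+C/L\le4\delta$ on $\{y\le3\delta\}$. Since $\Ric(\omega_t)=-\omega_t$, the Harnack inequality of Li and Yau \cite{LY} gives
\[
H_2\hat y(p)\le e^{C(1+\dist(p,p')^2)}H_3\hat y(p'),
\]
with $C$ depending only on $n$. As $\hat y\ge\epsilon\mathbf 1_{G_t}$, it follows that
\[
\|H_1\mathbf 1_{G_t}\|_{L^2}^2=\int_{G_t}H_2\mathbf 1_{G_t}\,\omega_t^n\le C(\epsilon,R)\,\delta\Vol(G_t).
\]
By \eqref{e-f}, $\Delta f\ge-Cf$, and so $f\le CH_1f$. Therefore
\[
\Vol(G_t)\le C_\epsilon\int_{G_t}H_1f\,\omega_t^n\le C_\epsilon\|f\|_{L^2}\|H_1\mathbf 1_{G_t}\|_{L^2}.
\]
Together these give $\Vol(G_t)\le C(\epsilon,R)\delta L^{-c}$. The lemma follows from \eqref{e-w}.
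\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Fix $\epsilon>0$. We choose $R,\delta,M,\kappa,N$ in this order.

\emph{Step 1: a barrier.} The barrier is the one from the Ahlfors--Yau Schwarz lemma. Let $\Omega$ be the set of points at distance at least $2R$ from $\{y\le3\delta\}$. It contains $Q_t\setminus G_t$. Smooth $(1+\dist(\cdot,\Omega)^2)^{1/2}$ by the heat flow for a very short time. By Laplacian comparison, this gives a smooth function $r\ge1$ with $|\nabla r|\le C$ and $\Delta r\le C$, where $C$ depends only on $n$. Moreover $r\le2$ on $\Omega$, and $\{r<R\}\subset\{y>3\delta\}$. On $\{r<R,\ s_Z\ne0\}$ put
\[
\eta=-2n\log(1-r/R)+(C_1-\log f)/R,\qquad h=w_t+\eta.
\]
Put $h=+\infty$ elsewhere, and everywhere if $\Omega$ is empty.

By \eqref{e-f}, $\Delta\eta\le CR^{-1}(1-r/R)^{-2}$. So for a large $C_1$, independent of $R$ and $\delta$, we have $\eta\ge0$ and $1+\Delta\eta/n\le e^{\eta/n}$. The inequality of the arithmetic and geometric means gives
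\begin{equation}\label{e-super}
L^c\theta_h^n\le e^h\nu_t\quad\text{wherever }h<\infty\text{ and }\theta_h\ge0.
\end{equation}

Choose $R$ so that $\eta\le\epsilon$ on $Q_t\cap\Omega$. Choose $\delta<\epsilon/3$ so that $\nu_t(G_t)\le\epsilon$ for small $t$. Choose $M$ so that $w_t<M$ on $\{y\ge\delta\}$. By \eqref{e-w}, $h\ge-(2R)^{-1}\log|s_Z|-C$. So we can choose $\kappa<\epsilon/2$ such that $h>M$ on $\{|s_Z|\le2\kappa\}$. Let $\chi$ equal $1$ on $\{y\ge3\delta,\ |s_Z|\ge2\kappa\}$, with support in $\{y\ge2\delta,\ |s_Z|\ge\kappa\}$. Finally choose $N$ so that $\phi^0<w_t$ on the latter set.

The function $\tilde w_t$ of \eqref{e-glue} equals $w_t$ near the support of $\chi$, and $\tilde w_t\le M$ wherever $h$ is finite. Hence
\begin{equation}\label{e-order}
L^c\theta_{\tilde w_t}^n\ge\chi e^{\tilde w_t}\nu_t,\qquad\{h\le M\}\subset\{\chi=1\},\qquad\tilde w_t\le h.
\end{equation}

\emph{Step 2: improving a competitor.} Let $\phi\in\cP_t$ and $\phi'=\max(\phi,\tilde w_t)$. By \eqref{e-energy}, \eqref{e-order} and the locality of the Monge--Amp\`ere operator,
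\[
\cE_t(\phi')-\cE_t(\phi)\ge\int(\tilde w_t-\phi)_+\,\chi e^{\tilde w_t}\nu_t\ge\int\chi\,(e^{\phi'}-e^\phi)\nu_t.
\]
So $\cF_t(\phi')\ge\cF_t(\phi)$.

Let $\psi$ be the largest $\theta$-psh function below $\min(\phi',h)$. Then $\tilde w_t\le\psi\le\phi'$, so $\psi\in\cP_t$. Since $h$ tends to $+\infty$ at the boundary of its domain, we may replace it here by a globally smooth function. We use the standard properties of envelopes \cite{GLZ}: the measure $\theta_\psi^n$ is carried by $\{\psi=\phi'\}\cup\{\psi=h\}$, and on $\{\psi=h\}$ we have $\theta_h\ge0$ and $\theta_\psi^n\le\theta_h^n$. On $\{h<\phi'\}$ we have $h<M$, and so $\chi=1$. Thus \eqref{e-energy} and \eqref{e-super} give
\[
\cE_t(\phi')-\cE_t(\psi)\le\int_{\{\psi=h<\phi'\}}(\phi'-\psi)e^\psi\nu_t\le\int\chi\,(e^{\phi'}-e^\psi)\nu_t.
\]
So $\cF_t(\psi)\ge\cF_t(\phi)$.

\emph{Step 3: conclusion.} By Step 2, the functions $\psi_t$ in Corollary \ref{cor-max} can be chosen with $\tilde w_t\le\psi_t\le h$. Then $w_t\le\psi_t\le w_t+\epsilon$ on $Q_t\setminus G_t$. Let $w,w'$ be two subsequential limits of $w_t$. Along further subsequences $\psi_t$ converges too, and its two limits agree on $\{\chi>0\}$. So $|w-w'|\le\epsilon$ on $\{y>\epsilon,\ |s_Z|>\epsilon\}\subset\Sigma$, outside a set of $\nu$-measure at most $2\epsilon$. Letting $\epsilon\to0$ gives $w=w'$ almost everywhere.
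\end{proof}

\section{Construction of almost orthonormal bases}\label{sec-5}

\begin{proof}[Proof of Theorem \ref{thm-norm}]
Let the class of $s$ lie in $F_a$. Write $\nu_Z$ for the measure $\nu$ on $\Sigma_Z$. We show that
\begin{equation}\label{e-limit}
\lim_{t\to0}L^{-a}\|s\|_t^2=\sum_{a_k(Z)=a}\int_{\Sigma_Z}|s|^2e^{-(k-1)w_Z}\,\nu_Z<\infty.
\end{equation}

In a chart of the semistable model, let $I$ be the set of essential indices $i$ with $a_k(Z_{\{i\}})\le a$. The function $|s|$ vanishes on the other essential divisors. So $|s|^2V_t\le C\Theta_I^{2\gamma}\omega_{\log}^n$ for some $\gamma>0$. If $I=\emptyset$, the chart contributes at most a positive power of $|t|$, since $u_t\ge-C\log L$.

Otherwise let $Z=Z_I$. By \eqref{e-chain}, $a_k(Z)\le a$. By Lemma \ref{lem-mono}, the ideal $\fb_{\lambda(Z)}$ does not vanish along any $E_i$ with $i\in I$. So $|\fb_{\lambda(Z)}|$ is bounded below by a multiple of a power of $\Theta_I$. Proposition \ref{prop-lower}, with small $\epsilon$, gives
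\begin{equation}\label{e-major}
|s|^2e^{-(k-1)u_t}V_t\le CL^{(k-1)\lambda(Z)}\,\Theta_I^\gamma\,\omega_{\log}^n.
\end{equation}
By Lemma \ref{lem-int}, the integral of the right side is $O(L^{(k-1)\lambda(Z)+|I|-1})$. This is $O(L^a)$, and it is $o(L^a)$ unless $a_k(Z)=a$ and $|I|-1=d(Z)$.

In the remaining case, the same lemma shows that all but an arbitrarily small multiple of $L^a$ comes from a compact subset of $\Sigma_Z$. By \eqref{e-major}, this subset may be taken inside $\{s_Z\ne0\}$. There $L^{-a}$ times the integrand is $|s|^2e^{-(k-1)w_t}\nu_t$. The functions $w_t$ are uniformly bounded on it, and they converge by Theorem \ref{thm-limit}. This proves \eqref{e-limit}.

The right side of \eqref{e-limit} depends only on the class of $s$. It vanishes exactly when $s$ vanishes on every center with $a_k(Z)=a$, that is, when the class lies in $F_{a-1}$. So it is a positive definite Hermitian form on $F_a/F_{a-1}$.

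Finally, compact subsets of $\Sigma_Z$ and $\Sigma_{Z'}$, with $Z\ne Z'$, correspond to disjoint subsets of $X_t$ for small $t$. So normalized sections of different weights have almost all of their norms on disjoint sets. The last statement follows from the Cauchy--Schwarz inequality.
\end{proof}

For each $a$, choose a basis of $F_a/F_{a-1}$ that is orthonormal for \eqref{e-limit}. Lift these bases to sections $s_1,\dots,s_{N_k}\in H^0(\X,kK)$, of weights $a_1,\dots,a_{N_k}$.

\begin{corollary}\label{cor-basis}
The Gram matrix of the sections $L^{-a_i/2}s_i|_{X_t}$ in $\cH_{t,k}$ tends to the identity as $t\to0$.
\end{corollary}

\section{Bergman embeddings}\label{sec-6}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $X_t'$ be the image of $X_t$ under $[s_1:\dots:s_{N_k}]$, and put $\Lambda(\epsilon)=\diag(\epsilon^{a_i})$. Apply the Gram--Schmidt process to the basis of Corollary \ref{cor-basis}. This gives orthonormal bases with
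\[
\Phi_{t,k}(X_t)=G_t\,\Lambda(L^{-1/2})\cdot X_t',
\]
where the matrices $G_t$ tend to the identity.

The Hilbert point of $X_t'$ extends holomorphically to $t=0$. In a Pl\"ucker embedding of the Hilbert scheme it is represented by a vector $p(0)+O(t)$, where $p(0)\ne0$ represents $X_0'$. The group $\Lambda(\epsilon)$ multiplies the Pl\"ucker coordinates by fixed powers of $\epsilon$. For $\epsilon=L^{-1/2}$, the error $O(t)$ is smaller than every power of $\epsilon$. Hence
\[
\lim_{t\to0}\Phi_{t,k}(X_t)=\lim_{\epsilon\to0}\Lambda(\epsilon)\cdot X_0'.
\]

Now let $kK$ be Cartier and $k$ large. Then $\mathbb V_k=H^0(X_0,kK)$ and $X_0'\cong X_0$. The finitely many sheaves $\mathcal I_a\otimes\cO((k-k_0)K)$ are globally generated. The sections $\epsilon^{a_i}s_i$ generate $\mathcal I\otimes\cO(kK)$, where $\mathcal I=\sum\mathcal I_a\epsilon^a$. So they define a morphism from the blow-up of $\mathcal I$ to $\CP^{N_k-1}\times\C$. Their $\C[\epsilon]$-span contains the products of the sections of the very ample bundle $k_0K$ with generators of $\mathcal I\otimes\cO((k-k_0)K)$. So this morphism is a closed embedding. The blow-up is flat over $\C$, with fiber $\Lambda(\epsilon)\cdot X_0'$ for $\epsilon\ne0$. Its fiber over $0$ is therefore $Y$.
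\end{proof}

\subsection*{The normal crossing case}

\begin{corollary}\label{cor-snc}
Let $\X$ be smooth, let $X_0=\bigcup X_{0,i}$ have simple normal crossings, and let $k$ be large. As $t\to0$, the cycles $\Phi_{t,k}(X_t)$ converge to
\[
\sum_i\sum_{Z\subset X_{0,i}}Y_{Z,i},
\]
where $Z$ runs over the strata. For $Z=X_{0,i}$, the variety $Y_{Z,i}$ is the Bergman image of $X_{0,i}$ for the Cheng--Yau metric. Otherwise it is the fiber product over $Z$ of the projective completions of the line bundles $\cO(X_{0,j})|_Z$, for $j\ne i$ with $X_{0,j}\supset Z$.
\end{corollary}

\begin{proof}
The centers are the strata. A stratum of codimension $r$ in $X_0$ has $c=d=r$, and so $a_k=(2k-1)r$. Dividing all weights by $2k-1$ does not change $Y$.

Where $t=z_0\cdots z_p$, the ideal in $X_0$ of the union of the strata of codimension greater than $r$ is generated by the squarefree monomials of degree $p-r$. On the component $\{z_0=0\}$, the ideal to be blown up is therefore $\prod_{j=1}^p(z_j,\epsilon)$. The fiber of this blow-up over $\epsilon=0$ has one component of multiplicity one for each $J\subset\{1,\dots,p\}$. It is the $(\CP^1)^{|J|}$-bundle over $\{z_0=0,\ z_j=0\text{ for }j\in J\}$ with fiber coordinates $z_j/\epsilon$.

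The component with $J=\emptyset$ is embedded by the sections of weight zero. These are the sections vanishing on the singular locus of $X_0$, which form the Bergman space of the Cheng--Yau metric \cite{Sun1,Sun2}. By \cite{Tian,LL,Ruan}, the form \eqref{e-limit} with $a=0$ is the inner product of that space.
\end{proof}

Suppose there are no triple intersections, and let $Z$ be a component of the double locus. The fiber of $Y_{Z,i}$ over $p\in Z$ is then the line that joins the Bergman image of $p\in X_{0,i}$ to the image of $p$ under the sections of weight $2k-1$. This is the limit described in \cite{Sun1}.

\begin{proof}[Proof of Theorem \ref{thm-2}]
Proposition \ref{prop-lower}, with $\lambda=\max\lambda(Z)$, gives the lower bound for $\min u_t$. Proposition \ref{prop-upper}, on a tube over a center that attains this maximum, gives the upper bound.

By Corollary \ref{cor-basis},
\[
\rho_{t,k}=(1+o(1))\sum_iL^{-a_i}|s_i|^2e^{-ku_t}.
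\]
For each $i$, let $Z$ maximize $\lambda$ among the centers with $a_k\le a_i$. Then $s_i$ vanishes on the zero set of $\fb_{\lambda(Z)}$. So Proposition \ref{prop-lower} gives $|s_i|^2e^{-ku_t}\le CL^{k\lambda(Z)}$. Since $k\lambda(Z)=a_k(Z)+c(Z)$, we get $\rho_{t,k}\le CL^{\max c}$.

Conversely, let $Z$ maximize $c$. For large $k$ with $kK$ Cartier, some $s\in H^0(\X,kK)$ vanishes on all centers not containing $Z$, but not identically on $Z$. By Lemma \ref{lem-mono} its weight is $a_k(Z)$, so $\|s\|_t^2\le CL^{a_k(Z)}$. Over a point of $\Sigma_Z$ where $s\ne0$, Proposition \ref{prop-upper} gives
\[
\rho_{t,k}\ge\frac{|s|^2e^{-ku_t}}{\|s\|_t^2}\ge C^{-1}L^{k\lambda(Z)-a_k(Z)}=C^{-1}L^{c(Z)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013).

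\bibitem{BL} H. Blum and Y. Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem{Dem} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem{DGG} E. Di Nezza, V. Guedj and H. Guenancia, \emph{Families of singular K\"ahler--Einstein metrics}, J. Eur. Math. Soc. 25 (2023).

\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem{Fujino} O. Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

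\bibitem{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. 113 (2019).

\bibitem{Kollar} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kolo} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{LL} N. C. Leung and P. Lu, \emph{Degeneration of K\"ahler Einstein metrics on complete K\"ahler manifolds}, Comm. Anal. Geom. 7 (1999).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{Li1} Y. Li, \emph{Degeneration of Calabi--Yau metrics and canonical basis}, arXiv:2505.11087.

\bibitem{Li2} Y. Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.

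\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mus} M. Musta\c t\u a, \emph{The multiplier ideals of a sum of ideals}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{PS} L. Pille-Schneider, \emph{Hybrid convergence of K\"ahler--Einstein measures}, arXiv:1911.03357.

\bibitem{Rees} D. Rees, \emph{Izumi's theorem}, in: Commutative algebra (Berkeley, 1987), Springer, 1989.

\bibitem{Ruan} W.-D. Ruan, \emph{Degeneration of K\"ahler--Einstein manifolds I: the normal crossing case}, arXiv:math/0303112.

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).

\bibitem{Song} J. Song, \emph{Degeneration of K\"ahler--Einstein manifolds of negative scalar curvature}, arXiv:1706.01518.

\bibitem{Sun1} J. Sun, \emph{Projective embedding of degenerating family of K\"ahler--Einstein manifolds of negative curvature}, arXiv:2408.04824.

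\bibitem{Sun2} J. Sun, \emph{Projective embedding of degenerating family of K\"ahler--Einstein manifolds with normal crossing limit}, arXiv:2609.03845.

\bibitem{Tang} R. Tang, \emph{$L^\infty$-estimates of K\"ahler--Einstein potentials on stable varieties}, arXiv:2606.24481.

\bibitem{Tian} G. Tian, \emph{Degeneration of K\"ahler--Einstein manifolds I}, Proc. Sympos. Pure Math. 54, Part 2, Amer. Math. Soc., 1993.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{Zhang} Y. Zhang, \emph{Collapsing of negative K\"ahler--Einstein metrics}, arXiv:1505.04728.

\end{thebibliography}

\end{document}
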